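\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}\newcommand{\bP}{\mathbb P}
\newcommand{\bK}{\mathbb K}\newcommand{\bE}{\mathbb E}\newcommand{\sR}{\mathsf R}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}
\newcommand{\Mbar}{\overline{\mathcal M}}\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Refined orbifold Mari\~no-Vafa formula]{Refined Orbifold Mari\~no-Vafa Formula and Local Gromov-Witten Theory of Orbi-curves}
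\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a Mari\~no-Vafa formula for integrals of five Hodge classes over moduli spaces of stable maps to $\mathcal B\bZ_a$. It computes the one-leg Gromov-Witten vertex of $[\bC^2/\bZ_a]\times\bC^3$ on the whole Calabi-Yau torus, with any number of twisted insertions. A companion formula covers gerby legs. Zong's formula is the case of an effective leg and two opposite weights. We apply the result to the refined Gromov-Witten theory of local footballs.
\end{abstract}
\maketitle

\section{Introduction}

The Mari\~no-Vafa formula \cite{MV}, proved in \cite{LLZ,OP}, evaluates the cubic Hodge integrals that make up the framed one-leg vertex of $\bC^3$. Zong \cite{Zong} extended it to $[\bC^2/\bZ_a]\times\bC$ with an effective leg. The gerby leg was then treated by Ross and Zong \cite{RZ}, and all three legs by Ross \cite{Ross}. For other abelian Calabi-Yau quotients of $\bC^3$ the one-leg vertex is computed by topological recursion \cite{FLZ}.

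Following Nekrasov and Okounkov \cite{NO}, Brini and Schuler \cite{BS} refined the Gromov-Witten theory of a Calabi-Yau 3-fold by passing to its product with $\bC^2$. The refined vertex consists of integrals of five Hodge classes whose weights add up to zero. If two weights are opposite, Mumford's relation removes two of the classes. The vertex formalism of \cite{Sch} works under this hypothesis. So does the refined orbifold formula of Yu and Zong \cite{YZ}, which is the result closest to ours. It treats the effective leg at a framing where two weights are opposite, and leaves the gerby leg open. For $a=1$ and general weights there are conjectures of Giacchetto, Pandharipande and Schuler \cite{GPS}, who prove them in two special regimes.

In this paper we compute the refined orbifold vertex with no condition on the weights other than the Calabi-Yau condition.

\subsection{Refined Mari\~no-Vafa formula for $\bZ_a$}
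Fix $a\ge1$ and weights $w_0,\dots,w_4$ with
\[w_1+w_2+w_3+w_4=0.\]
Put $\hbar=w_1w_2w_3w_4$ and $\vs(s)=e^{s/2}-e^{-s/2}$. Let $U$ be the character of $\bZ_a$ whose line bundle has age $k/a$ at a point of monodromy $k$, for $0\le k<a$. For a character $R$, let $\Lambda^R(w)$ be the equivariant Euler class, with weight $w$, of $H^1-H^0$ of the corresponding line bundle on the domain curve. Set
\[
\mathbf e=\Lambda^U\Big(\frac{w_0}a\Big)\Lambda^{U^\vee}\Big(w_1-\frac{w_0}a\Big)\Lambda^1(w_2)\Lambda^1(w_3)\Lambda^1(w_4),
\]
\[
H(z_1,k_1;\dots;z_n,k_n)=\sum_{g,\gamma}\frac{x_\gamma}{|\Aut\gamma|}\int_{\Mbar_{g,\gamma-k}(\mathcal B\bZ_a)}\frac{\mathbf e}{\prod_i(1-z_i\bar\psi_i)}.
\]
Here $\gamma$ runs over unordered lists in $\{1,\dots,a-1\}$ and $x_\gamma=\prod x_{\gamma_j}$. The class $\bar\psi_i$ belongs to a further marked point of monodromy $-k_i$. The unstable integrals of $1/\prod(1-z_i\bar\psi_i)$ are $1/(az^2)$ and $1/(a(z_1+z_2))$, with $z_2=0$ for a point of $\gamma$. Under $w\mapsto\lambda w$, $z\mapsto z/\lambda$, the genus $g$ term acquires a factor $\lambda^{2g}$ relative to genus $0$. All identities below are identities of formal series in $\lambda$ and $x$.

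Let $\delta(m)=1$ if $a\mid m$, and $\delta(m)=0$ otherwise. The refined vertex with an effective leg is
\[
G=\sum_{\mu\ne\emptyset}\frac{p_\mu}{|\Aut\mu|}\prod_iD_{\mu_i}\cdot H\Big(\frac{\mu_1}{w_0},\mu_1;\dots;\frac{\mu_{l(\mu)}}{w_0},\mu_{l(\mu)}\Big),\qquad
D_m=\Big(\frac a{w_0}\Big)^{1-\delta(m)}\binom{mw_1/w_0-1}{\lfloor m/a\rfloor}.
\]
We write $G^\bullet=\exp G=\sum_\mu G^\bullet_\mu p_\mu$.

The other side of the formula lives on power series in $t_1,t_2,\dots$, and $\langle\,\cdot\,\rangle$ denotes the constant term. For each root $\zeta$ of $\zeta^a=-1$ put
\[
y_\zeta=\zeta\exp\Big(-\frac1a\sum_{j=1}^{a-1}\zeta^{-j}x_j\Big),\qquad
\mathsf p_k(y)=\sum_\zeta y_\zeta^k,\qquad
\Gamma=\exp\Big(-\sum_{k\ge1}\frac{\mathsf p_k(y)}k\,t_k\Big).
\]
For $\xi=(\xi_1,\dots,\xi_d)$ and $T_b=Xe^{w_2\xi_b}$ define
\[
\cV_\xi(X)=c(\xi)\exp\Big(\sum_{k,b}\frac{\vs(kw_3)\vs(kw_4)}kT_b^k\,t_k\Big)\exp\Big(\sum_{k,b}\frac{\vs(kw_1)}{\vs(kw_2)}T_b^{-k}\frac\partial{\partial t_k}\Big),
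\]
\[
\log c(\xi)=-\frac12\sum_{b,b'}\frac{\vs(w_1\partial_s)\vs(w_3\partial_s)\vs(w_4\partial_s)}{\vs(w_2\partial_s)}\log\frac{\vs(s)}s\bigg|_{s=w_2(\xi_b-\xi_{b'})}.
\]
Write $w_1=-Nw_2$ and $w_3=-\beta w_2$. Suppose first that $d$ and $N$ are positive integers. Consider the $N^{d-1}$ configurations $\xi$ with
\begin{equation}\label{gaps}
\textstyle\sum_b\xi_b=0,\qquad \xi_{b+1}-\xi_b-\beta\in\{0,\dots,N-1\}.
\end{equation}
Give them the weights
\[
\mathsf w(\xi)=\prod_{b<b'}\frac{s+n}s\,\frac{(s+N)_n(s+\beta)_n(s+1-N-\beta)_n}{(s+1-N)_n(s+1-\beta)_n(s+N+\beta)_n},\qquad s=(b'-b)\beta,\quad n=\xi_{b'}-\xi_b-s,
\]
where $(s)_n$ is the rising factorial. Let $\bE$ be the weighted average and put $\cV_d=\bE\,\cV_\xi$. By Proposition \ref{moments}, the average of a monomial in the power sums of $\xi$ is a polynomial in $d^{\pm1},N,\beta$. This defines $\cV_d$ for all $d\ne0$, $N$ and $\beta$. Finally let
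\[\cE_m=\frac{w_0}m\,[X^{-m}]\,\cV_{mw_2/w_0}(X).\]

\begin{Theorem}[Refined Mari\~no-Vafa formula for $\bZ_a$]\label{main}
For all weights and every partition $\mu$,
\[
G^\bullet_\mu=\frac{\big\langle\cE_{\mu_1}\cdots\cE_{\mu_{l(\mu)}}\Gamma\big\rangle}{|\Aut\mu|\prod_i(\hbar\mu_i)}.
\]
\end{Theorem}

When the framing $\tau=w_2/w_0$ and $N$ are positive integers, the right side is a finite sum of coefficients of explicit products. Indeed, with $q=e^{w_2}$ and $T_{ib}=X_iq^{\xi^i_b}$,
\begin{multline}\label{product}
\Big\langle\prod_i\cV_{\xi^i}(X_i)\,\Gamma\Big\rangle=\prod_ic(\xi^i)\prod_{n=0}^{N-1}\bigg(\prod_{i,b,\zeta}\frac1{1-y_\zeta q^{n-(N-1)/2}/T_{ib}}\\
\times\prod_{i<j}\prod_{b,b'}\frac{(1-q^nT_{jb'}/T_{ib})(1-q^{-n}T_{jb'}/T_{ib})}{(1-q^{\beta+n}T_{jb'}/T_{ib})(1-q^{-\beta-n}T_{jb'}/T_{ib})}\bigg).
\end{multline}

The case $N=1$ is $w_3+w_4=0$. Take $w_0=1$ and $w_3=\sqrt{-1}\lambda$. Then $G$ becomes the series of \cite{Zong} after $p_k\mapsto\sqrt{-1}^{\,1-k}\lambda\tau p_k$. There is a single configuration \eqref{gaps}, and $\cE_m$ is a multiple of the operator $\cE_m(m\tau w_3)$ of \cite{OP}. These operators are conjugate to the Heisenberg generators by the exponential of the cut-and-join operator. Expanding $\Gamma$ by the Cauchy identity then gives the Schur function formula of \cite{Zong}. The formula of \cite{YZ} concerns the hyperplane $w_2+w_3=0$.

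For an example with $N$ arbitrary, take $w_0=mw_2$ and $t=e^{-w_1}$. Then
\[\hbar m\,G^\bullet_{(m)}=w_2\,c(0)\,(q/t)^{m/2}Q_{(m)}(y;q,t),\]
where $Q_{(m)}$ is the one-row Macdonald polynomial.

\subsection{Gerby legs and abelian groups}
On an effective leg the monodromy is determined by the degree. On the gerby leg of weight $w_2$ the two are independent. Let $H^\bullet$ be the sum, over set partitions of $\{1,\dots,n\}$, of the products of the series $H$ of the blocks.

\begin{Theorem}[Gerby legs]\label{gerby}
Let $N,d_1,\dots,d_n$ be positive integers and let $k_i\in\{1,\dots,a\}$. Let $w_1=-Nw_2$, with $w_0$ and $\beta$ arbitrary. Put $z_i=d_i/w_2$ and $m_i=z_iw_0$. Then
\begin{multline*}
H^\bullet(z_1,k_1;\dots;z_n,k_n)\prod_ia\hbar z_i^2\Big(w_1-\frac{w_0}a\Big)^{\delta(k_i)}\binom{Nd_i+(m_i-k_i)/a}{Nd_i}\\
=\sum_{\zeta_1,\dots,\zeta_n}\Res_{X_1=\zeta_1}\cdots\Res_{X_n=\zeta_n}\big\langle\cV_{d_1}(X_1)\cdots\cV_{d_n}(X_n)\Gamma\big\rangle\prod_i\zeta_i^{k_i}\Big(\frac{X_i}{\zeta_i}\Big)^{m_i}\frac{dX_i}{X_i}.
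\end{multline*}
The correlator is given by \eqref{product} and is expanded in $\lambda$ and $x$ before the residues are taken.
\end{Theorem}

Each term of $H$ is a rational function of the $z_i$ and $w_j$, and the values in Theorem \ref{gerby} are Zariski dense. So the theorem determines all descendant integrals of $\mathbf e$, and with them the vertex with any number of legs.

Both theorems apply to a finite abelian group acting through a character with image $\bZ_a$ and kernel $A$. The integrand is then pulled back along a map of degree $|A|^{2g-1}$, provided the monodromies add up to zero \cite{JPT}.

\subsection{The local Gromov-Witten theory of orbi-curves}
Let $\bP^1_{a,b}$ be the projective line with stack points $p_0,p_\infty$ of orders $a,b$. Let $Z$ be the total space of $\cO(-p_0)\oplus\cO(-p_\infty)\oplus\cO^{\oplus2}$, with its four-dimensional Calabi-Yau torus. Let $w_3,w_4$ be the weights of the trivial summands. Denote by $F_Z$ the series of connected equivariant invariants of positive degree. The variable $Q$ records the degree of the coarse map. The variables $x,x'$ record twisted points over $p_0,p_\infty$, as in $H$. Define $y'$ from $(b,x')$ as $y$ was defined from $(a,x)$.

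\begin{Theorem}\label{football}
\[F_Z=\sum_{d\ge1}\frac{Q^d}d\,\frac{\mathsf p_d(y)\,\mathsf p_d(y')}{\vs(dw_3)\vs(dw_4)}.\]
\end{Theorem}

In particular $F_Z$ depends on only two of the four weights. This is the rigidity conjectured in \cite{BS}, here for orbifolds. Special subtori were treated in \cite{BS} for $a=b=1$ and in \cite{YZ}.

\subsection{Method and scope}
As in \cite{LLZ,Zong}, localization expresses the vertex through rubber integrals and an initial value. The rubber integrals are now governed by the quantum double ramification hierarchy of Buryak and Rossi \cite{BR}. In Section \ref{sec:ops} we conjugate its Hamiltonians to vertex operators. Those operators, and the cancellation of residues that makes them commute, come from the integrals of motion of \cite{FKSW,FHHSY}. Their symmetric form appears in \cite{KN}. The idea of characterizing the hierarchy by integrability is that of \cite{BDGR}. In Section \ref{sec:init} we find the orbifold initial value from the zeros of $D_m$.

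We do not match Theorem \ref{main} with the K-theoretic stable pairs vertex, which would refine the GW/DT statement of \cite{Zong}. Also, our groups act through a single character, so $[\bC^3/\bZ_3]\times\bC^2$ is not covered.

\section{Moduli spaces of relative stable morphisms}
Let $\sR=\bC[w_1,\dots,w_4]/(\sum w_j)$, and let $\bK$ be an algebraic closure of its fraction field. On series in $p$ we use $\alpha_{-k}=p_k$, $\alpha_k=\hbar k\,\partial/\partial p_k$ for $k>0$, and $\alpha_0=0$.

\subsection{The obstruction bundle}
Let $\bP^1_a$ be the projective line with a stack point $p_0$ of order $a$ and tangent weight $w_0/a$. Give $\cO(-p_0)\oplus\cO^{\oplus3}$ the weights $w_1,\dots,w_4$ at $\infty$. Let $K_{g,\mu,\gamma}$ be the virtual integral of the Euler class of $H^1-H^0$ of this bundle over the space $\Mbar_{g,\gamma}(\bP^1_a,\mu)$ of maps relative to $\infty$. Put
\[K^\bullet=\exp\sum_{g,\gamma,\,\mu\ne\emptyset}\frac{p_\mu x_\gamma}{|\Aut\mu||\Aut\gamma|}K_{g,\mu,\gamma}.\]
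The pullback of $\cO(-p_0)$ has no sections. By orbifold Riemann-Roch its $H^1$ has rank $g-1+|\mu|/a+\sum(1-\gamma_i/a)$. The virtual dimension exceeds this rank by $g-1+l(\mu)$. The moduli space is proper, so
\begin{equation}\label{poly}
w_2w_3w_4K_{g,\mu,\gamma}\text{ is a homogeneous polynomial of degree }2g+1-l(\mu).
\end{equation}

From now on $\lambda$ rescales the $p_k$ as well as the $w_j$. Call a series \emph{admissible} if it equals $\exp\sum_{g\ge0}\lambda^{2g-2}C_g$, where each $C_g$ is a polynomial in $w_0$ with coefficients in $\sR[\hbar^{-1}][[p,x]]$ and vanishes at $p=0$. By \eqref{poly}, $K^\bullet$ is admissible.

\subsection{Rubber integrals}
Define operators $\Phi_j$ by
\[
\Phi_j\,p_\nu=\sum_{\chi,\mu}\frac{p_\mu\prod_i(\hbar\nu_i)}{|\Aut\mu|}\int_{[\Mbar^\bullet_\chi(\bP^1,\nu,\mu)/\!/\bC^*]^{\rm vir}}(\psi^0)^{j-1}\prod_{i=1}^4\Lambda^1(w_i),
\]
where $\psi^0$ is the target cotangent class on the side of $\nu$. Put $\Phi_0=1$ and $\Phi=\sum_j(-w_0)^{-j}\Phi_j$. Let $\Omega_g=\prod_{j=1}^4(w_j^g-\lambda_1w_j^{g-1}+\cdots)$. The densities of \cite{BR} are $\mathsf g_{-1}=\sum_k\alpha_{-k}X^k$ and
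\[
\mathsf g_d=\sum_{2g-1+n>0}\frac1{n!}\sum_{k_1,\dots,k_n}\Big(\int_{\DR_g(-\sum k_i,k_1,\dots,k_n)}\psi_0^d\,\Omega_g\Big):\!\prod_i\alpha_{-k_i}X^{k_i}\!:\ .
\]
Let $M$ be $\hbar^{-1}[X^0]\mathsf g_1$ without its scalar term.

Weight the $(g,n)$ term of $\mathsf g_d$ by $\epsilon^{2g-1+n}$, that of $M$ by $\epsilon^{2g-2+n}$, and the terms of $\Phi_j$ by $\epsilon^{-\chi+l(\mu)+l(\nu)}$. Buryak and Rossi prove that the $[X^0]\mathsf g_d$ commute, also when $\alpha_0$ is kept as a variable, and that
\begin{equation}\label{rec}
m\,\epsilon\partial_\epsilon[X^{-m}]\mathsf g_{d+1}=\big[[X^{-m}]\mathsf g_d,\,M\big].
\end{equation}
The rubber calculus of \cite[\S1.5]{MP} gives
\begin{equation}\label{rubber}
\epsilon\partial_\epsilon\Phi_j=M\Phi_{j-1}.
\end{equation}
Indeed, by the dilaton equation the left side inserts an extra marked point with its cotangent class. One factor $\psi^0$ is then represented by the divisor where the target breaks and this point lies on the side of $\mu$. That side contributes $M$.

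\subsection{Double ramification densities}
Let $\cA=\bK[u,u_1,u_2,\dots]$, with $u_0=u$ and $\partial=\sum u_{k+1}\partial/\partial u_k$. Write $f(s)=e^{s\partial}f$. The variable $u_k$ has \emph{order} $k$ and \emph{weight} $k+1$. We complete $\cA$ by weight, and call the part of order $2g$ the genus $g$ part. Let $\bar\cA=\cA/(\partial\cA+\bK)$, and write $\equiv$ for equality in $\bar\cA$.

Let $F(s)\star f$ be the sum over all Wick contractions between the two factors, where $u(s)$ and $u(s')$ contract to $\hbar/(s-s')^2$. Put
\[\ad_Ff=\hbar^{-1}\Res_{s=0}F(s)\star f.\]
The term with $r$ contractions carries $\hbar^{r-1}$ and adds $2r-1$ to the total order. For $r=1$ it is the Poisson bracket $\{F,f\}$. On $\bar\cA$ we obtain a Lie bracket which lowers the total weight by one. The elements $u,u^2$ are central, and $\partial_u$ is a derivation.

To $f$ we attach an operator $\hat f(X)$. First apply $e^{\Delta/2}$, where
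\[\Delta=\hbar\sum_{i,j}(-1)^{i+1}\frac{B_{i+j+2}}{i+j+2}\,\partial_{u_i}\partial_{u_j}\]
is contraction by $\hbar(\vs(s)^{-2}-s^{-2})$. Then substitute $u_k=(X\partial_X)^k\mathsf g_{-1}$ and take the normal order. Since $\mathsf g_{-1}$ contracts with itself to $\hbar/\vs(s)^2$, Wick's theorem gives
\begin{equation}\label{wick}
\big[[X^0]\hat F,\hat f\,\big]=\hbar\,\widehat{\ad_Ff}.
\end{equation}

The cycle $\DR_g(k)$ is a polynomial of degree at most $2g$ in $k$. Let $\widetilde\DR_g$ be its part of degree $2g$. We use two results of Bae, Molcho and Pixton \cite[Theorems 1.3, 1.4 and \S6.2]{BMP}. First,
\begin{equation}\label{top}
\DR_g(k)=\sum_r\frac1{2^rr!}\,\iota_{r*}\sum_{n_1,\dots,n_r>0}n_1\cdots n_r\,\widetilde\DR_{g-r}(k,n_1,-n_1,\dots,n_r,-n_r),
\end{equation}
where $\iota_r$ glues $r$ pairs of points and the sums are zeta regularized. Second, the pushforward of $\DR_g(k_0,\dots,k_n)$ forgetting the last point is divisible by $k_n^2$. Their formula for the quotient, applied $g$ times, shows that the pushforward of $\DR_g(k_0,\dots,k_g)$ to $\Mbar_{g,1}$ is $g!\,k_1^2\cdots k_g^2$. Define
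\[
h(z)=1+zu+z^2\sum_{2g-1+n>0}\frac1{n!}\sum_{j_1,\dots,j_n}u_{j_1}\cdots u_{j_n}\,[k_1^{j_1}\cdots k_n^{j_n}]\int_{\widetilde\DR_g(-\sum k_i,k_1,\dots,k_n)}\frac{\Omega_g}{1-z\psi_0}.
\]

\begin{proposition}\label{dens}
\begin{enumerate}
\item $\hat h(z)=1+\sum_{d\ge-1}z^{d+2}\mathsf g_d$, and $[h(z),h(z')]\equiv0$.
\item $e^{-zu}h(z)\in1+z^2\sR[z][[u_2,u_3,\dots]]$. Its coefficient of $u_2^g$ is $z^2\int_{\Mbar_{g,1}}\Omega_g/(1-z\psi)$.
\item $h(z)$ has degree $0$ for $\deg w_j=1$, $\deg z=-1$, $\deg u_k=1-k$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\iota_r^*\Omega_g=\hbar^r\Omega_{g-r}$, so the sum in \eqref{top} is the operator $e^{\Delta/2}$. With \eqref{wick} and \cite{BR} this gives (1). The string equation gives $\partial_uh=zh$. The difference between $\psi_0^d$ and its pullback forgetting the point $i$ lies on the divisor where the points $0$ and $i$ collide. It contributes a term independent of $k_i$. So the two statements on pushforwards give (2). A dimension count gives (3).
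\end{proof}

For $c=(c_1,c_2,\dots)$ in $\bK$, define $h^c$ in the same way from the cohomological field theory $\Omega\exp\sum_gc_g\hbar^{-g}\ch_{2g-1}$, where $\ch$ refers to the Hodge bundle. The $h^c(z)$ also commute, and (2) holds for them over $\bK$ with this class in place of $\Omega$. The class $\ch_{2g-1}$ vanishes in genus less than $g$. In genus $g$ it is a nonzero multiple of $\lambda_g\lambda_{g-1}$, and by \cite{CMW}
\begin{equation}\label{cmw}
\int_{\DR_g(k,-k)}\lambda_g\lambda_{g-1}=k^{2g}\frac{|B_{2g}|}{2g\,(2g)!}\ne0.
\end{equation}
By the dilaton equation, adding $c'$ to $c_g$ therefore changes $h^c(z)\in\bar\cA$ by
\begin{equation}\label{change}
(\text{nonzero rational number})\cdot c'z^3u_g^2+(\text{terms of weight}>2g+2).
\end{equation}

\section{Virtual localization}
Put $\cH_m=z^{-1}[X^{-m}]\hat h(z)$ with $z=m/w_0$.

\begin{proposition}\label{loc}
$K^\bullet=\Phi\,G^\bullet$ and $\cH_m\Phi=\Phi\,\alpha_m$.
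\end{proposition}
\begin{proof}
The fixed loci and their normal bundles are described in \cite[\S4]{Zong}. Consider an edge of degree $m$, and put $z=m/w_0$. Its automorphisms and its node over $p_0$ give $(a/w_0)/(1-z\bar\psi)$. The tangent bundle gives $(w_0/a)^{\delta(m)}z^{\lfloor m/a\rfloor}/\lfloor m/a\rfloor!$. The bundle $\cO(-p_0)$ gives $\prod_{l=1}^{\lfloor m/a\rfloor}(w_1-l/z)$. The product is $D_m/(1-z\bar\psi)$, and each vertex over $p_0$ gives $\mathbf e$. So the root component contributes $G^\bullet$. If the target is expanded, each node of degree $m$ over $\infty$ gives $\hbar m$, and the node of the target gives $1/(-w_0-\psi^0)$. This is the operator $\Phi$.

By \eqref{rec} and \eqref{rubber}, both $\cH_m\Phi$ and $\Phi\alpha_m$ solve $\epsilon\partial_\epsilon A=-w_0^{-1}MA$. Both equal $\alpha_m$ at $\epsilon=0$. Since $M=O(\epsilon)$, they coincide.
\end{proof}

\begin{lemma}\label{genus0}
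The genus zero part of $\log K^\bullet$ is $-\dfrac{w_1}\hbar\sum_m\dfrac{\mathsf p_m(y)}{m^2}p_m$.
\end{lemma}
\begin{proof}
By \eqref{poly}, only $\mu=(m)$ contributes, and $w_2w_3w_4K_{0,(m),\gamma}$ is a constant. Compute it at $w_1=0$. A rubber contribution has at least two nodes over $\infty$, so it vanishes. Let $\gamma$ have $n$ entries, with sum $|\gamma|\equiv m$ modulo $a$. Mumford's relation \cite{BGP} reads $\Lambda^U(t)\Lambda^{U^\vee}(-t)=(-1)^{r}t^{n-1-\delta(m)}$, where $r=n-1+(m-|\gamma|)/a-\lfloor m/a\rfloor$. The integral of $\bar\psi^{n-2}$ is $1/a$. So the constant is
\[-am^{-2}(-1)^{(m-|\gamma|)/a}(-m/a)^n.\]
This agrees with the expansion of $-m^{-2}\sum_\zeta y_\zeta^m$.
\end{proof}

\begin{lemma}\label{pole}
Let $1\le j\le4$.
\begin{enumerate}
\item The series $\mathcal Z_j=1+\sum_{g\ge1}t^g\int_{\Mbar_{g,1}}\frac{\Omega_g}{w_j(w_j-\psi)}$ satisfies $w_j\log\mathcal Z_j\in\sR[[t]]$.
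\item The integral $\int_{\Mbar_{g,1}}\frac{\ch_{2g-1}\,\Omega_g/\hbar^g}{w_j(w_j-\psi)}$ has a pole of order exactly $g+1$ along $w_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Localize on the space of degree one maps to $(\bP^1,\infty)$, with tangent weight $w_j$ at $0$.

For (1), integrate $t^g$ times the three factors of $\Omega_g$ other than the $j$-th. The result lies in $1+t\sR[[t]]$. It equals $\mathcal Z_j$ times a rubber series. Equation \eqref{rubber} holds for this integrand by the same argument, and it shows that the rubber series is $\exp(A/w_j)$ with $A\in t\sR[[t]]$.

For (2), a degree count shows that the pole has order at most $g+1$, and that its leading coefficient is $\int\ch_{2g-1}\sum_k(-1)^k\lambda_k\psi^{g-1-k}$. Integrate $\ch_{2g-1}$ over the relative space. The result is zero, since the virtual dimension is $2g$. Only two fixed loci contribute, because the domain must have a component of genus $g$. Hence the leading coefficient equals $\int_{\DR_g(1,-1)}\ch_{2g-1}$, which is nonzero by \eqref{cmw}.
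\end{proof}

\section{Vertex operators and double ramification Hamiltonians}\label{sec:ops}
\subsection{Commuting vertex operators}
For $1\le j\le4$ put
\[
\varrho(s)=\Big(\prod_{i=1}^4\frac{\vs(w_is)}{w_is}\Big)^{1/2},\qquad L_j=\frac{\partial\,\varrho(\partial)}{\vs(w_j\partial)}\,u,\qquad V_j=e^{L_j},\qquad W_\xi=\prod_bV_2(w_2\xi_b).
\]
Thus $w_jL_j-u$ is a linear combination of $u_2,u_4,\dots$ over $\sR$. Identify
\[t_k=\frac{k^2\varrho(k)\,p_k}{\vs(kw_2)\vs(kw_3)\vs(kw_4)},\qquad\text{so that}\qquad k\varrho(k)\,\alpha_k=\vs(kw_1)\frac\partial{\partial t_k}.\]
Then $\hat W_\xi=\cV_\xi$, the factor $c(\xi)$ coming from $e^{\Delta/2}$. The annihilation part of $\hat V_1$ multiplies $\Gamma$ by
\[P(Y)=\prod_\zeta(1-y_\zeta Y),\qquad Y=X^{-1}.\]
The series $\Gamma$ is admissible, and by Lemma \ref{genus0} it agrees with $K^\bullet$ in genus zero.

\begin{lemma}\label{comm}
We have $[V_i,V_j]\equiv0$. If $d,N$ are positive integers and $\beta$ is generic, then $\sum_\xi\mathsf w(\xi)\ne0$ and $[V_1,\bE W_\xi]\equiv0$.
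\end{lemma}
\begin{proof}
Put $\beta_j=-w_j/w_2$, so that $(\beta_1,\beta_3,\beta_4)=(N,\beta,1-N-\beta)$. Let $\sigma=(1-N)/2$. The contraction of $L_1(s)$ with $L_2$ is $-\vs(w_3\partial_s)\vs(w_4\partial_s)\log s$. Hence $\ad_{V_1}W_\xi$ is proportional to the sum of the finite residues in $\eta$ of
\[
\prod_b\kappa(\eta-\xi_b)\;V_1(w_2\eta)\,W_\xi,\qquad\kappa(s)=\frac{s^2-(\beta_3-\beta_4)^2/4}{s^2-\sigma^2}.
\]
Assume $N\ne1$. After multiplication by $\mathsf w(\xi)$ this sum is a constant times $\sum_b(T_b^+(\xi)-T_b^-(\xi))$, where
\[
T^\pm_b(\xi)=\mathsf w(\xi)\prod_{b'\ne b}\kappa(\xi_b-\xi_{b'}\pm\sigma)\;V_1(w_2(\xi_b\pm\sigma))\,W_\xi.
\]
Since $\vs(w_j\partial)L_j$ does not depend on $j$, we have $V_1(w_2\sigma)V_2=V_1(w_2(1-\sigma))V_2(w_2)$. Translations act trivially on $\bar\cA$. For $d=1$ this proves $[V_1,V_2]\equiv0$ for general weights, and the other pairs follow by symmetry.

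Now consider configurations up to translation, and let $\xi+e_b$ be obtained by increasing $\xi_b$ by one. The function $\kappa$ is even, and
\[
\kappa(s+\sigma)=\frac{(s+\beta_3)(s+\beta_4)}{s(s+1-\beta_1)},\qquad
\frac{\kappa(s+\sigma)}{\kappa(s+1-\sigma)}=\frac{s+1}s\prod_{j=1,3,4}\frac{s+\beta_j}{s+1-\beta_j}.
\]
The second expression is the change of a factor of $\mathsf w$ when a difference $s=\xi_{b'}-\xi_b$, $b<b'$, increases by one. So $T^+_b(\xi)=T^-_b(\xi+e_b)$ whenever both configurations have allowed gaps. If $\xi+e_b$ is not allowed, then $\xi_b-\xi_{b+1}=-\beta_3$ or $\xi_b-\xi_{b-1}=-\beta_4$, and so $T_b^+(\xi)=0$. Likewise $T^-_b(\xi)=0$ if $\xi-e_b$ is not allowed. All terms therefore cancel.

If $N=1$ and $d>1$, then $V_1=V_2^{-1}$ and the product of the $\kappa$ telescopes. It has simple poles at $\xi_1$ and $\xi_d$ with opposite residues. The two resulting terms are translates of each other, so they cancel.

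Finally let $\beta\to0$. A factor of $\mathsf w(\xi)$ with $b'-b=r$ tends to $1$, $(r+1)/r$ or $(r^2-1)/r^2$. All these limits are nonnegative, and one configuration has weight $1$. So the total weight is nonzero.
\end{proof}

\subsection{Deformations of the free fermion}
\begin{lemma}\label{fermion}
There are elements $I_n=u^n/n!+\cdots$ of weight $n$ in $\bar\cA$ with the following properties.
\begin{enumerate}
\item The $I_n$ span the centralizer of $I_3$.
\item Let $A$ have weight $n\ge4$, with $\partial_uA\equiv0$ and $[I_4,A]\in[I_3,\bar\cA]$. Then $A\equiv c\,u_g^2+[F,I_3]$, where $F$ does not involve $u$, and $c=0$ unless $n=2g+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the boson-fermion correspondence \cite[\S5.2]{Kac}, $\cA$ has a basis of Wick monomials in $k$ derivatives of $\psi$ and $k$ derivatives of $\psi^*$, for $k\ge0$. Encode $\partial^i\psi$ by $v^i$ and $\partial^j\psi^*$ by $(-v')^j$. The $k$-body part then consists of the polynomials that are skew in $v_1,\dots,v_k$ and skew in $v'_1,\dots,v'_k$.

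Put $\Pi_n=\sum v_i^n-\sum v_i'^{\,n}$. Then $\partial$ is multiplication by $\Pi_1$, so for $\bar\cA$ we work modulo $\Pi_1$. The one-body part of $\bar\cA$ has one generator $I_n$ in each weight. It contains $u^n$, because $\psi(s)\psi^*(0)$ bosonizes to $s^{-1}\exp(\hbar^{-1/2}\int_0^su)$. Up to a nonzero constant, $\ad_{I_n}$ is multiplication by $\Pi_{n-1}$. Modulo $\Pi_1$, the polynomial $\Pi_2$ is zero for $k=1$ and is a nonzerodivisor for $k\ge2$. This proves (1). It also shows that $\partial_uI_n\equiv I_{n-1}$.

In (2), $\Pi_3A$ is divisible by $\Pi_2$. For $k\ge3$ the sequence $\Pi_1,\Pi_2,\Pi_3$ is regular, since it is part of the system of parameters $\Pi_1,\dots,\Pi_k,v_1',\dots,v_k'$. So $A\equiv A'+[F,I_3]$, where $A'$ has at most two bodies. For $k=2$ we have $\Pi_2=-2(v_1'-v_1)(v_1'-v_2)$ modulo $\Pi_1$. Hence a skew polynomial is divisible by $\Pi_2$ exactly when it vanishes at $v'=v$. Let $\Theta(A')(v_1,v_2)$ be the value of the two-body part at $v'=v$. It is symmetric of degree $n-2$.

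The operator $\partial_u$ is a mode of the current $\psi\psi^*$. It acts as a multiple of $\sum\partial_{v_i}+\sum\partial_{v_i'}$ plus a term lowering $k$. Also $\partial_u[F,I_3]\equiv[\partial_uF,I_3]$, on which $\Theta$ vanishes. So $\Theta(A')$ is translation invariant. It is therefore a multiple of $(v_1-v_2)^{n-2}$, and it is zero if $n$ is odd.

The two-body part of $u_g^2$ is proportional to $(v_1-v_1')^g(v_2-v_2')^g-(v_1-v_2')^g(v_2-v_1')^g$, so $\Theta(u_g^2)\ne0$. After changing $F$ we obtain $A\equiv c\,u_g^2+[F,I_3]+c'I_n$. Apply $\partial_u$. The one-body part gives $c'=0$, and then (1) gives $\partial_uF\in\bK I_{n-3}$. Subtracting a multiple of $I_{n-2}$ from $F$, we may assume that $\partial_uF=\partial f$ for some $f$. Finally subtract $\partial f'$ from $F$, where $\partial_uf'=f$.
\end{proof}

\begin{lemma}\label{unique}
\begin{enumerate}
\item If $J=e^{zu}(1+\text{terms of positive order})$ commutes with $h^c(z')$ for some $z'\ne0$, then $J\equiv h^c(z)$.
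\item Let $F$ have order $2g-1$ and not involve $u$. If $\{F,e^{zu}\}\equiv0$ with $z\ne0$, then $F\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Up to central terms, $h^c(z')$ begins with $z'^3I_3$. So the part of lowest weight of $J-h^c(z)$ is a multiple of some $I_n$. It has no term of order zero, so it vanishes.

(2) Taking the lowest degree in the variables $u_k$, we may assume $\{F,u^3\}\equiv0$. Then $T=\partial(\delta F/\delta u)$ is a symmetry of the Hopf equation:
\[\sum_k\partial^k(uu_1)\frac{\partial T}{\partial u_k}=\partial(uT).\]
Let $\prod u_k^{n_k}$ be a monomial of $T$ with $n_1$ maximal. The terms divisible by $u_1^{n_1+1}$ give $n_1+\sum_{k\ge2}(k+1)n_k=1$. This is impossible in order $2g$. So $T=0$ and $F\equiv0$.
\end{proof}

\subsection{The comparison theorem}
\begin{theorem}\label{miura}
There is $F=\sum_{g\ge2}F_g$, with $F_g\in\sR[u_1,u_2,\dots]$ of order $2g-1$ and degree $3$, such that
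\[e^{\ad F}V_j\equiv h(1/w_j),\qquad j=1,\dots,4.\]
\end{theorem}
\begin{proof}
Put $z_j=1/w_j$.

\emph{Step 1. The statement holds for some $h^c$, with $F$ of odd order over $\bK$.}
Let $A$ and $A^c$ be obtained from $V_1$ and $h^c(z_1)$ by dropping the central terms of weight at most $2$ and dividing by $z_1^3$. Both begin with $I_3$. By Lemmas \ref{comm} and \ref{fermion}(1), a linear combination $B$ of $V_1,V_2,u,u^2$ commutes with $A$ and begins with $I_4$. Similarly, for $r\ge3$ the coefficient of $z^r$ in $h^c(z)$ commutes with $A^c$ and begins with $I_r$.

Suppose that $A-A^c$ begins with a term $A_n$ of weight $n\ge4$. From $\partial_u(A-A^c)\equiv z_1(A-A^c)$ we get $\partial_uA_n\equiv0$. Let $B^c$ be a linear combination of the coefficients of $h^c(z)$. Then
\[[A-A^c,B]+[A^c,B-B^c]\equiv0.\]
If $B-B^c$ begins in a weight $r\le n$, its leading term commutes with $I_3$, so it can be absorbed into $B^c$. We may thus assume that $B-B^c$ begins in weight at least $n+1$. The part of weight $n+3$ of the identity then gives $[I_4,A_n]\in[I_3,\bar\cA]$.

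By Lemma \ref{fermion}(2), $A_n\equiv c'u_g^2+[F',I_3]$. Since $A_n$ has even order, we may take $F'$ of odd order. Apply $e^{-\ad F'}$ to $A$ and $B$, and adjust $c_g$ using \eqref{change}. Now $A$ and $A^c$ agree through weight $n$. Induction and the Campbell-Hausdorff formula give $F$ with $e^{\ad F}V_1\equiv h^c(z_1)$. Lemma \ref{unique}(1) gives the same identity for every $j$. The part $F_1$ of order one is a total derivative and can be dropped.

\emph{Step 2. $c=0$ and $F$ is defined over $\sR$.}
Suppose that $c_r=0$ and that $F_r$ is as stated, for all $r<g$. Let $D_j$ be the genus $g$ part of $e^{\ad F_{<g}}V_j-h(z_j)$. It is homogeneous of degree $0$ with coefficients in $\sR[1/w_j]$, and
\begin{equation}\label{genusg}
D_j\equiv c_g\,\delta_g(z_j)-\{F_g,e^{z_ju}\}.
\end{equation}
Here $\delta_g(z)$ is the genus $g$ density with integrand $\ch_{2g-1}\Omega_g/\hbar^g$.

Linear and quadratic polynomials of odd order are total derivatives. So the bracket in \eqref{genusg} has no quadratic term, and \eqref{change} shows that $c_g\in\sR[1/w_j]$ for every $j$. Hence $c_g\in\sR$, and $c_g$ is homogeneous of degree $2g+1$.

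Suppose $c_g\ne0$. Fix $j$, and let $v$ be the order of vanishing of $c_g$ along $w_j=0$. Since $\lambda_g^2=0$, the coefficients of $\delta_g(z)$ have poles of order at most $g-1$ there. Take $i\ne j$. By Lemma \ref{unique}(2) and a rescaling of $u$, the map $F_g\mapsto\{F_g,e^{z_iu}\}$ has a left inverse over $\bC[w_i^{\pm1}]$. So equation \eqref{genusg} for $i$ shows that $F_g$ vanishes to order at least $\min(0,v-g+1)$ along $w_j=0$.

Define a functional $\ell(e^{z_ju}f)$ as follows. In $f$ put $u_2=t$ and $u_k=0$ for $k\ge3$. Then average over a formal Gaussian variable $u_1$ of variance $-tw_j$. Integration by parts shows that $\ell$ kills total derivatives. It sends genus $g$ to a multiple of $t^g$. By Proposition \ref{dens}(2), $\ell(h(z_j))=\mathcal Z_j$.

We claim that $e^{\ad F_{<g}}V_j=e^{L/w_j}$ with $L-u\in\sR[[u_1,u_2,\dots]]$. This is true of $V_j$. It is preserved by the flow of $\ad F_{<g}$, because $r$ contractions give at worst $\hbar^{r-1}w_j^{-r}$, which has a simple pole. Now $\log\ell(e^{L/w_j})$ is a sum over connected graphs, with a factor $w_j^{-1}$ for each vertex and $w_j$ for each edge. So it has at most a simple pole along $w_j=0$. The same is true of $\log\mathcal Z_j$, by Lemma \ref{pole}(1). The two series agree below $t^g$, so $\ell(D_j)$ has at most a simple pole.

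Apply $\ell$ to \eqref{genusg}. By Lemma \ref{pole}(2), the first term on the right vanishes to order exactly $v-g-1$. The second term is $z_j\,\ell(e^{z_ju}\partial(\delta F_g/\delta u))$, which vanishes to order at least $\min(-1,v-g)$. Hence $v\ge g$. This holds for all four $j$, so $\hbar^g$ divides $c_g$. But $4g>2g+1$, a contradiction.

Thus $c_g=0$. Now \eqref{genusg} shows that $F_g$ is homogeneous of degree $3$ and is defined over $\sR[1/w_j]$ for every $j$, hence over $\sR$.
\end{proof}

Put $E(z)=e^{-\ad F}h(z)$. Its genus $g$ part lies in $e^{zu}\sR[z][u_1,u_2,\dots]$.

\begin{proposition}\label{moments}
The average of any monomial in the power sums of $\xi$ is a polynomial in $d^{\pm1},N,\beta$. With $W_d=\bE W_\xi$ extended by these polynomials, $E(d/w_2)\equiv W_d$ for all weights and all $d\ne0$.
\end{proposition}
\begin{proof}
Theorem \ref{miura} specializes to any weights with $\hbar\ne0$, and Lemma \ref{unique}(1) remains valid there. For positive integers $d,N$, Lemma \ref{comm} therefore gives $E(d/w_2)\equiv\bE W_\xi$.

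Put $w_2=1$ and use $L=L_2$ and its derivatives as coordinates. The relation $e^{dL}f\,\partial L\equiv-d^{-1}e^{dL}\partial f$ gives $E(d)$ a representative free of $\partial L$, with coefficients in $\bC[d^{\pm1},N,\beta]$. This representative is unique, as one sees from the highest power of $\partial L$ in $\partial(e^{dL}f)$. On the other hand $\sum\xi_b=0$, so
\[W_\xi=e^{dL}\exp\sum_{k\ge2}\frac{\sum_b\xi_b^k}{k!}\,\partial^kL\]
is already of this form. Comparing coefficients proves both statements.
\end{proof}

\section{Initial value}\label{sec:init}
\subsection{A change of basis}
Let $\theta$ be the substitution $u_1\mapsto u_1+w_0$. Define
\[\mathsf F(w_0)=[X^0]\widehat{\theta F}\ \text{ without its scalar term},\qquad\Psi(w_0)=\exp(\mathsf F(w_0)/\hbar).\]
Let $z=m/w_0$ and $f\in e^{zu}\bK[[u_1,u_2,\dots]]$. Then $\theta\partial f=(\partial+m)\theta f$, so $[X^{-m}]\widehat{\theta f}$ depends only on the class of $f$ modulo total derivatives. Also $\theta\ad_Ff=\ad_{\theta F}\theta f$, because $F$ does not involve $u$. Neither $h(z)$ nor $W_d$ involves $u_1$. So \eqref{wick} and Proposition \ref{moments} give
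\begin{equation}\label{mode}
\cE_m=z^{-1}[X^{-m}]\widehat{\theta E(z)},\qquad\cH_m=\Psi\,\cE_m\Psi^{-1}.
\end{equation}
Put $\tilde K=\Psi^{-1}K^\bullet$ and $\tilde\Phi=\Psi^{-1}\Phi$. By Proposition \ref{loc},
\begin{equation}\label{inter}
\tilde K=\tilde\Phi\,G^\bullet,\qquad\cE_m\tilde\Phi=\tilde\Phi\,\alpha_m.
\end{equation}
The operator $\tilde\Phi$ preserves $|\mu|$ and fixes the constant term.

The series $\tilde K$ is admissible and agrees with $K^\bullet$ in genus zero. Indeed, $F_g$ has total degree $2g+2$ in the $w_j$ and $u_k$. It therefore contributes to $\mathsf F/\hbar$ a factor $\lambda^{2g-2}$ times a differential operator of finite order in $\lambda^2\partial/\partial p_k$, whose coefficients are polynomial in $w_0$ and $\lambda^2$. The flow of such an operator changes the logarithm of an admissible series only in genus at least $g$, and each genus is changed by finitely many terms.

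\subsection{Two lemmas on binomial coefficients}
Write $m=an+r$ with $1\le r\le a$, and put $P_0=1+Y^a$. Let $\cP$ be the span of the $Y^rP_0^{-j}$ with $1\le r\le a$ and $j\ge1$. It consists of the functions in $\cO=\bK[Y^{\pm1},P_0^{-1}]$ that vanish at $0$ and are regular at $\infty$.

\begin{lemma}\label{rho}
For $f\in\cO$ and fixed $r$, we have $[Y^m]P_0^{\,l}f=\binom{l-1}n\rho_f(m,l)$ with $\rho_f$ rational. Its restriction to a generic line through the origin is regular at $m=0$. If $f\in\cP$, then $\rho_f$ is a polynomial in $m$ and is regular at $l=0$.
\end{lemma}
\begin{proof}
It suffices to treat $f=Y^rP_0^{-j}$ and $f=Y^{r+ak}$, since the other residue classes give zero. For the first, and for the second with $k\ge0$ and $k<0$, the values of $\rho_f$ are
\[
\prod_{i=1}^{j-1}\frac{l-n-i}{l-i},\qquad\frac{l\,(n-k+1)_k}{(l-n)_{k+1}},\qquad\frac{l\,(l-n+k+1)_{-k-1}}{(n+1)_{-k}}.
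\]
At the origin $n=-r/a$. The only denominator that can vanish there is $n+1=m/a$, and it is cancelled by $l$.
\end{proof}

\begin{lemma}\label{zero}
Let $\sigma\in Y\bK[[Y]][w_0]$ and $\phi(m)=[Y^m]P_0^{\,l}\sigma$, where $l=mw_1/w_0$. Assume the following.
\begin{enumerate}
\item $\phi(m)=0$ whenever $w_0$ is specialized so that $l$ is a positive integer with $al<m$.
\item For each $r$, the quotient $\phi(m)/\binom{l-1}n$ is a rational function of $m$ that vanishes at $m=0$.
\end{enumerate}
Then $\sigma=0$.
\end{lemma}
\begin{proof}
Write $\sigma=\sum_{j\le D}(w_0/w_1)^j\sigma_j$, and let $\vartheta=Y\partial_Y$. Since $w_0/w_1=m/l$,
\[
\phi(m)=[Y^m]P_0^{\,l}\sum_j\Big(\frac\vartheta l+\frac{\vartheta P_0}{P_0}\Big)^j\sigma_j=[Y^m]P_0^{\,l}\sum_{i\le D}l^{-i}\Sigma_i.
\]
Here the $\Sigma_i$ do not depend on $l$, and $\Sigma_D=\vartheta^D\sigma_D$. By (1), $\sum l^{-i}\Sigma_i\in\cP$ for every positive integer $l$. So every $\Sigma_i$ lies in $\cP$.

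By (2), the function $\sum_il^{D-i}\rho_{\Sigma_i}(m,l)$ vanishes to order at least $D$ at the origin. At $l=0$ it is a polynomial in $m$, equal to $(-1)^nm^D[Y^m]\sigma_D$. Hence $(-1)^n[Y^m]\sigma_D$ is a polynomial in $m$ for each $r$, which means that $\sigma_D\in\cP$. This step used only that the $\Sigma_i$ lie in $\cP$ and that the quotient in (2) is regular at $m=0$. By Lemma \ref{rho}, both properties persist when the term $\sigma_D$ is removed. By induction, all $\sigma_j$ lie in $\cP$.

Write $\sigma=\sum c_{r,j}(w_0)Y^rP_0^{-j}$. Fix $r$ and take $j$ maximal with $c_{r,j}\ne0$. If $j\ge2$, then (1) with $l=j-1$ gives $c_{r,j}(mw_1/l)=0$ for infinitely many $m$, which is impossible. If $j=1$, the quotient in (2) equals $c_{r,1}(w_0)$, so it is zero. Hence $\sigma=0$.
\end{proof}

\subsection{The initial value}
Let $\mathsf a(z,r)$ be the operation that adds to our integrals a marked point of monodromy $-r$, with insertion $a\hbar z^2(w_1-w_0/a)^{\delta(r)}/(1-z\bar\psi)$. The point may lie on a new component. By the definition of $D_m$,
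\begin{equation}\label{insert}
z\,\alpha_m=\binom{l-1}n\mathsf a(z,r),\qquad z=\frac m{w_0},\quad l=zw_1,
\end{equation}
on $G^\bullet$ and on any series obtained from it by such operations.

\begin{proposition}\label{init}
$K^\bullet=\Psi(w_0)\,\Gamma$.
\end{proposition}
\begin{proof}
We show that both $C=\tilde K$ and $C=\Gamma$ have the following properties.
\begin{itemize}
\item[(A)] $\cE_mC=0$ if $l$ is a positive integer with $al<m$.
\item[(B)] For each $r$, every coefficient in $\lambda,p,x$ of $zC^{-1}\cE_mC-[Y^m]P^l$ is $\binom{l-1}n$ times a rational function of $m$ with a double zero at $m=0$.
\end{itemize}

For $\tilde K$ we use $\cE_m\tilde K=\tilde\Phi\alpha_mG^\bullet$. In the situation of (A), $D_m$ vanishes and no other factor has a pole. For (B), all terms of $\mathsf a(z,r)G$ are rational in $z$. They are $O(z^2)$, except for some genus zero terms free of $p$. The genus zero terms of $z\alpha_mG$ free of $p$ add up to $[Y^m]P^l$: this is the leading order of $\langle\cE_m\tilde K\rangle=\langle\alpha_mG^\bullet\rangle$. Since $\tilde\Phi$ does not depend on $m$, (B) follows.

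For $\Gamma$, exchange the indices $1$ and $2$ in Proposition \ref{moments}. If $-w_2/w_1$ is a positive integer, then $E(l/w_1)$ is equivalent to an average of products of $l$ translates of $V_1$. The annihilation part of such a product multiplies $\Gamma$ by a polynomial of degree $al$ in $Y$. This proves (A) on a Zariski dense set of weights, hence in general.

For (B), note that $h(z)=1+zu+O(z^2)$ and $\ad_Fu=\partial(\delta F/\delta u)$. So $E(z)=e^{zu}(1+z\,\partial f_0+O(z^2))$, with $f_0$ free of $u$. This form is preserved by $\theta$ and by $e^{\Delta/2}$. On $\Gamma$, the annihilation part of $\hat u$ acts as $w_1\log P$ plus even derivatives of $\log P$ of positive order. Therefore \eqref{mode} gives
\[z\Gamma^{-1}\cE_m\Gamma=[Y^m]P^l\,(1+z\,\vartheta f_1+z^2f_2),\]
where the coefficients of $f_1$ and $f_2$ lie in $\cO[w_0,z]$. Moreover
\[[Y^m]P^l\,\vartheta f_1=[Y^m]P^l\,(m-l\,\vartheta P/P)f_1.\]
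The coefficients of $(P/P_0)^l$ in $x$ lie in $\cO[l]$, so Lemma \ref{rho} gives (B).

Suppose now that $\log\tilde K-\log\Gamma$ begins with $\lambda^{2g-2}\delta$, where $\delta\ne0$. Then $g\ge1$, and the difference of the two series $zC^{-1}\cE_mC$ begins with
\[
\lambda^{2g}z\hbar\,[Y^m]\,P^l\,e^{z\sum_kp_kX^k}\sum_kkY^k\frac{\partial\delta}{\partial p_k}.
\]
Choose a monomial in $p,x$ with the fewest factors among those occurring in $\sum_kkY^k\partial\delta/\partial p_k$, and let $\sigma$ be its coefficient. By admissibility $\sigma\in Y\bK[[Y]][w_0]$. The coefficient of this monomial in the difference is $\lambda^{2g}z\hbar[Y^m]P_0^{\,l}\sigma$. By (A) and (B), Lemma \ref{zero} applies. So $\sigma=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{inter} and Proposition \ref{init},
\[\cE_{\mu_1}\cdots\cE_{\mu_{l(\mu)}}\Gamma=\tilde\Phi\,\alpha_{\mu_1}\cdots\alpha_{\mu_{l(\mu)}}G^\bullet.\]
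The constant term of the right side is $|\Aut\mu|\prod_i(\hbar\mu_i)\,G^\bullet_\mu$.\qed

\subsection{Proof of Theorem \ref{gerby}}
Put $\mathsf a_i=\mathsf a(z_i,k_i)$ and
\[
\mathsf A_i=\binom{Nd_i+(m_i-k_i)/a}{Nd_i}^{-1}\sum_\zeta\zeta^{k_i}\Res_{X=\zeta}\Big(\frac X\zeta\Big)^{m_i}\cV_{d_i}(X)\frac{dX}X.
\]
We prove by descending induction on $i$ that
\[\tilde\Phi\,\mathsf a_i\cdots\mathsf a_nG^\bullet=\mathsf A_i\cdots\mathsf A_n\Gamma.\]
The case $i=n+1$ is Proposition \ref{init}. The constant term of the case $i=1$ is the theorem.

Let $C=\mathsf A_{i+1}\cdots\mathsf A_n\Gamma$. Each coefficient of $C/\Gamma$ in $\lambda,x$ is a polynomial in the series $\sum_kk^j\zeta^kp_k$, $j\ge0$, and in exponentials of their multiples. The annihilation part of $\cV_d$ shifts these series by rational functions of $Y$ with poles only at $\zeta Y=1$. Hence $\cV_{zw_2}(X)\,C=P_0^{\,l}f\,\Gamma$, where $l=zw_1$ and the coefficients of $f$ lie in $\cO[z^{\pm1}]$, with scalars extended by $w_0$. For every positive integer $m\equiv k_i$ modulo $a$, equations \eqref{inter} and \eqref{insert} and Lemma \ref{rho} give
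\[\tilde\Phi\,\mathsf a(m/w_0,k_i)\,\mathsf a_{i+1}\cdots\mathsf a_nG^\bullet=\rho_f(m,l)\,\Gamma.\]
The coefficients on both sides are rational in $m$. We may therefore put $m=m_i$, so that $z=z_i$ and $l=-Nd_i$.

It remains to note that, for a positive integer $M$ and any $f\in\cO$,
\[
\binom{M+(m-r)/a}M\,\rho_f(m,-M)=\sum_\zeta\zeta^r\Res_{X=\zeta}\Big(\frac X\zeta\Big)^mP_0^{-M}f\,\frac{dX}X.
\]
For large integers $m\equiv r$ this is the residue theorem, because $\zeta^{m-r}=(-1)^{(m-r)/a}$. Both sides are rational in $m$, so it holds identically. Thus $\rho_f(m_i,-Nd_i)\,\Gamma=\mathsf A_iC$.\qed

\section{Application to the local Gromov-Witten theory of orbi-curves}
We prove Theorem \ref{football}. Degenerate $\bP^1_{a,b}$ equivariantly to $\bP^1_a\cup\bP^1_b$. Let $w_1,\dots,w_4$ be the weights of the four line bundles at the node. The Calabi-Yau condition is $\sum w_j=0$. The degeneration formula \cite{AF} gives
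\[\exp F_Z=\big(K'^{\bullet},\,Q^{|\cdot|}K^\bullet\big),\qquad(p_\mu,p_\nu)=\delta_{\mu\nu}|\Aut\mu|\prod_i(\hbar\mu_i).\]
Here $K'^\bullet$ is the series $K^\bullet$ for $(b,x',-w_0)$, with the indices $1$ and $2$ exchanged.

Theorem \ref{miura} provides a single $F$ for all four indices. So Proposition \ref{init} gives $K^\bullet=\Psi(w_0)\Gamma$ and $K'^\bullet=\Psi(-w_0)\Gamma'$, where
\[
\alpha_k\Gamma=-\frac{\vs(kw_1)\,\mathsf p_k(y)}{k^2\varrho(k)}\,\Gamma,\qquad
\alpha_k\Gamma'=-\frac{\vs(kw_2)\,\mathsf p_k(y')}{k^2\varrho(k)}\,\Gamma'.
\]
The transpose of $\alpha_k$ is $\alpha_{-k}$. On constant terms in $X$, transposition therefore acts by $u_k\mapsto(-1)^ku_k$. Since $F$ has odd order, the transpose of $\mathsf F(-w_0)$ is $-\mathsf F(w_0)$. Hence the two factors $\Psi$ cancel in the pairing, and
\[
F_Z=\log\big(\Gamma',Q^{|\cdot|}\Gamma\big)=\sum_{k\ge1}\frac{Q^k}{\hbar k}\,\frac{\vs(kw_1)\vs(kw_2)\,\mathsf p_k(y)\,\mathsf p_k(y')}{k^4\varrho(k)^2}.
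\]
Since $\hbar k^4\varrho(k)^2=\prod_j\vs(kw_j)$, this is the stated formula.\qed

\begin{thebibliography}{99}
\bibitem{AF} D. Abramovich, B. Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa 16 (2016).
\bibitem{BMP} Y. Bae, S. Molcho, A. Pixton, \emph{Fourier transforms and Abel-Jacobi theory}, arXiv:2506.06116.
\bibitem{BS} A. Brini, Y. Schuler, \emph{Refined Gromov-Witten invariants}, arXiv:2410.00118.
\bibitem{BGP} J. Bryan, T. Graber, R. Pandharipande, \emph{The orbifold quantum cohomology of $\bC^2/\bZ_3$ and Hurwitz-Hodge integrals}, arXiv:math/0510335.
\bibitem{BDGR} A. Buryak, B. Dubrovin, J. Gu\'er\'e, P. Rossi, \emph{Integrable systems of double ramification type}, arXiv:1609.04059.
\bibitem{BR} A. Buryak, P. Rossi, \emph{Double ramification cycles and quantum integrable systems}, arXiv:1503.03687.
\bibitem{CMW} R. Cavalieri, S. Marcus, J. Wise, \emph{Polynomial families of tautological classes on $\mathcal M^{rt}_{g,n}$}, J. Pure Appl. Algebra 216 (2012).
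\bibitem{FLZ} B. Fang, C.-C. M. Liu, Z. Zong, \emph{All genus open-closed mirror symmetry for affine toric Calabi-Yau 3-orbifolds}, arXiv:1310.4818.
\bibitem{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi, S. Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. 50 (2009).
\bibitem{FKSW} B. Feigin, T. Kojima, J. Shiraishi, H. Watanabe, \emph{The integrals of motion for the deformed Virasoro algebra}, arXiv:0705.0427.
\bibitem{GPS} A. Giacchetto, R. Pandharipande, Y. Schuler, \emph{Membranes and maps}, arXiv:2609.02409.
\bibitem{JPT} P. Johnson, R. Pandharipande, H.-H. Tseng, \emph{Abelian Hurwitz-Hodge integrals}, Michigan Math. J. 60 (2011).
\bibitem{Kac} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., AMS, 1998.
\bibitem{KN} T. Kimura, G. Noshita, \emph{Gauge origami and quiver W-algebras}, JHEP (2024).
\bibitem{LLZ} C.-C. M. Liu, K. Liu, J. Zhou, \emph{A proof of a conjecture of Mari\~no-Vafa on Hodge integrals}, J. Differential Geom. 65 (2003).
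\bibitem{MV} M. Mari\~no, C. Vafa, \emph{Framed knots at large $N$}, Contemp. Math. 310 (2002).
\bibitem{MP} D. Maulik, R. Pandharipande, \emph{A topological view of Gromov-Witten theory}, Topology 45 (2006).
\bibitem{NO} N. Nekrasov, A. Okounkov, \emph{Membranes and sheaves}, Algebr. Geom. 3 (2016).
\bibitem{OP} A. Okounkov, R. Pandharipande, \emph{Hodge integrals and invariants of the unknot}, Geom. Topol. 8 (2004).
\bibitem{Ross} D. Ross, \emph{On the Gromov-Witten/Donaldson-Thomas correspondence and Ruan's conjecture for Calabi-Yau 3-orbifolds}, arXiv:1409.7015.
\bibitem{RZ} D. Ross, Z. Zong, \emph{The gerby Gopakumar-Mari\~no-Vafa formula}, Geom. Topol. 17 (2013).
\bibitem{Sch} Y. Schuler, \emph{Gromov-Witten invariants and membrane indices of fivefolds via the topological vertex}, arXiv:2603.24256.
\bibitem{YZ} J. Yu, Z. Zong, \emph{On one-leg orbifold topological vertex in refined Gromov-Witten theory}, arXiv:2601.17321.
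\bibitem{Zong} Z. Zong, \emph{Generalized Mari\~no-Vafa formula and local Gromov-Witten theory of orbi-curves}, arXiv:1109.4992.
\end{thebibliography}
\end{document}
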